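\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Up}{\Upsilon}
\newcommand{\Den}{\mathrm{Den}}

\title[Local Bernstein-Sato ideals without primary decomposition]
{Computing local Bernstein-Sato ideals without primary decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bahloul and Oaku used primary decomposition to compute the local
Bernstein-Sato ideals of $p$ polynomials, together with a constructible
stratification along which these ideals are constant. We prove their
theorem by a single Noetherian induction, without primary ideals.
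The induction produces a finite list of polynomials. At any point, the
product of those that do not vanish there is a common denominator for
the local functional equations.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\kk$ be a field of characteristic zero, and let
$x=(x_1,\ldots,x_n)$ and $s=(s_1,\ldots,s_p)$ be two sets of variables.
Fix non-zero polynomials $f_1,\ldots,f_p\in\kk[x]$ and put
$F=f_1\cdots f_p$. We write $D=\kk[x]\langle\partial_x\rangle$ for the
Weyl algebra. For $a\in\kk^n$ we write
$D_a=\kk[x]_a\langle\partial_x\rangle$, where $\kk[x]_a$ is the local
ring at $a$. The rings $D[s]$ and $D_a[s]$ act on the free module
$\kk(x)[s]\cdot f^s$, the symbol $f^s$ being differentiated like
$f_1^{s_1}\cdots f_p^{s_p}$. The global and local Bernstein-Sato ideals
of $f=(f_1,\ldots,f_p)$ are
\begin{align*}
\B_{glob}(f)&=\{b\in\kk[s] \mid bf^s\in D[s]\cdot Ff^s\},\\
\B_{loc,a}(f)&=\{b\in\kk[s] \mid bf^s\in D_a[s]\cdot Ff^s\}.
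\end{align*}

Here is a brief account of earlier work. The global ideal can be
computed by the method of Oaku and Takayama \cite{ot} or by that of
Brian\c{c}on and Maisonobe \cite{bm02}. For the constructibility of
$a\mapsto\B_{loc,a}(f)$, see Brian\c{c}on, Maisonobe and Merle
\cite{bmm}, and also \cite{bm02}. Oaku \cite{oaku} computed the local
ideal when $p=1$. Bahloul and Oaku \cite{bo} proved that, for every $p$,
one can compute $\B_{loc,a}(f)$ and a constructible stratification of
$\kk^n$ on whose strata it is constant. They read both from a primary
decomposition of an ideal of $\kk[x,s]$ (see also L\"ow \cite{loew}).
For $p=1$, the decomposition was later removed by Nishiyama and Noro
\cite{nn}, Berkesch and Leykin \cite{bl}, and Levandovskyy and
Mart\'{\i}n-Morales \cite{lm}. In that case it is enough to search among
the divisors of the global $b$-function. For $p\ge2$ this is not enough,
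since the local ideal need not be principal (Brian\c{c}on and Maynadier
\cite{bmay}), and the algorithms known to us rest on primary
decomposition.

Our purpose is to give a simpler proof of the theorem of Bahloul and
Oaku, for every $p$. Their proof follows a global and a localized chain
of ideals starting from Malgrange's construction, calls a primary
decomposition algorithm, and then localizes each component. Ours clears
one denominator and makes one induction. In place of a primary
decomposition it needs only a test of whether an ideal is prime. That
test is a one-paragraph argument, which we include. The computation of
the annihilator of $f^s$ belongs to the global algorithm, and we quote
it, as \cite{bo} does. We make no claim about running time.

The induction passes from an ideal $J$ to $J+\langle u\rangle$ and $J:u$.
This is the classical d\'evissage behind prime filtrations
\cite[Th.~6.4]{mats}. Decomposition algorithms such as \cite{gtz} use
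the same two ideals, but must arrange for $J$ to be their intersection.
Our observation is that denominators multiply along the d\'evissage
whether or not this holds. The resulting formula is akin to the known
expression of a localized ideal as a saturation, which requires the
associated primes (see Ishihara and Yokoyama \cite[Rem.~3]{iy}).

Section 1 gives the statements and the algorithm, and section 2 the
proofs. In section 3 we run the algorithm by hand and discuss the role
of the ground field.

\section{The main results and the algorithm}

Whenever we say that something is computed, we assume that arithmetic in
$\kk$ is effective and that polynomials in one variable over $\kk$ can
be factored, as for $\kk=\Q$. Computing primary decompositions requires
the same assumptions. All formulas and existence statements hold without
them.

For an ideal $J$ and an element $u$ of a commutative ring, we write
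$J:u=\{g \mid ug\in J\}$. Our starting point is the ideal called $I_2$
in \cite{bo}:
\[
I=\{g\in\kk[x,s] \mid gf^s\in D[s]\cdot Ff^s\}
 =\big(\mathrm{ann}_{D[s]}(f^s)+D[s]F\big)\cap\kk[x,s].
\]
Besides the usual Gr\"obner basis operations (elimination, ideal
quotient, membership), we use two known algorithms.
\begin{itemize}
\item[(A)]
Given $f$, one can compute generators of $\mathrm{ann}_{D[s]}(f^s)$
(\cite{ot}, \cite{bm02}). Eliminating $\partial_x$ then gives generators
of $I$.
\item[(B)]
Given a proper ideal $J\subset\kk[x,s]$, one can either certify that $J$
is prime or find $u,v\notin J$ with $uv\in J$ (\cite[\S4]{gtz}; the
proof is recalled at the end of section 2).
\end{itemize}

The following criterion is standard (compare \cite[\S1]{bo} and
\cite[\S3]{bl}).

\begin{lem}\label{lem}
A polynomial $b\in\kk[s]$ lies in $\B_{loc,a}(f)$ if and only if
$eb\in I$ for some $e\in\kk[x]$ with $e(a)\ne0$.
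\end{lem}

The difficulty is that $e$ is unknown and depends on $a$ and $b$. To
find it, we attach to any ideal $J\subset\kk[x,s]$ a list $\Den(J)$ of
elements of $\kk[x]$.

\medskip
\noindent\textbf{Algorithm} $\Den(J)$.
\begin{enumerate}
\item
If $J$ is prime or $J=\kk[x,s]$, return a finite list of generators of
$J\cap\kk[x]$.
\item
Otherwise, take $u,v\notin J$ with $uv\in J$. Return
$\Den(J+\langle u\rangle)$ followed by $\Den(J:u)$, keeping repeated
entries.
\end{enumerate}

\begin{prop}\label{prop}
The algorithm terminates. For $a\in\kk^n$, let $c_a$ be the product of
the entries of $\Den(J)$ that do not vanish at $a$ (an empty product
being $1$). Then for all $g\in\kk[x,s]$ and all $e\in\kk[x]$ with
$e(a)\ne0$,
\[
eg\in J \quad\Longrightarrow\quad c_a\,g\in J.
\]
\end{prop}

Taking $J=I$ gives the theorem of Bahloul and Oaku in the following form.

\begin{theo}\label{theo}
Let $(c_1,\ldots,c_m)=\Den(I)$. For $\sigma\subset\{1,\ldots,m\}$, put
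\[
W_\sigma=\{a\in\kk^n \mid c_i(a)\ne0 \text{ for } i\in\sigma,\
c_i(a)=0 \text{ for } i\notin\sigma\}.
\]
These locally closed sets partition $\kk^n$, and
\[
\B_{loc,a}(f)=\Big(I:\prod_{i\in\sigma}c_i\Big)\cap\kk[s]
\qquad\text{for every } a\in W_\sigma.
\]
Consequently one can compute $\B_{loc,a}(f)$ at any given point, as well
as a finite constructible stratification of $\kk^n$ on each stratum of
which $\B_{loc,a}(f)$ is constant.
\end{theo}

We close the section with two complements, which the theorem does not
use. The first consists of the two formulas of \cite{bo} that relate the
local ideals to the global one and to a given primary decomposition
(Cor.~1.6 and Prop.~1.4 there).

\begin{cor}\label{cor}\
\begin{itemize}
\item[(i)]
If $\kk$ is algebraically closed, then
$\B_{glob}(f)=\bigcap_{a\in\kk^n}\B_{loc,a}(f)$.
\item[(ii)]
If $I=\bigcap_i\Up_i$ is a primary decomposition, then $\B_{loc,a}(f)$
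consists of the $b\in\kk[s]$ lying in every $\Up_i$ such that
$\Up_i\cap\kk[x]$ vanishes at $a$.
\end{itemize}
\end{cor}

The second shows that the mere existence of the stratification follows
directly from Hilbert's basis theorem.

\begin{prop}\label{hilb}
There exist $e_1,\ldots,e_r\in\kk[x]$ and $b_1,\ldots,b_r\in\kk[s]$ such
that $\B_{loc,a}(f)=\langle b_i \mid e_i(a)\ne0\rangle$ for every
$a\in\kk^n$.
\end{prop}

\section{Proofs}

\begin{proof}[Proof of Lemma \ref{lem}]
Writing coefficients on the left over a common denominator, we see that
the elements of $D_a[s]$ are the $e^{-1}P$ with $P\in D[s]$,
$e\in\kk[x]$ and $e(a)\neq0$. The equation $bf^s=e^{-1}P\cdot Ff^s$ is
equivalent to $ebf^s=P\cdot Ff^s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
In step (2), the ideals $J+\langle u\rangle$ and $J:u$ are strictly
larger than $J$, as they contain $u$ and $v$ respectively. An endless
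recursion would therefore give an infinite strictly increasing chain of
ideals of $\kk[x,s]$. So the algorithm terminates, and we may argue by
induction on the depth of the recursion. Suppose that $eg\in J$ and
$e(a)\ne0$.

In step (1), either $g\in J$ or $e\in J$. In the second case, one of the
listed generators of $J\cap\kk[x]$ does not vanish at $a$, so
$c_a\in J$. In both cases $c_ag\in J$.

In step (2), we have $c_a=c'c''$, where $c'$ and $c''$ are the products
attached to $J+\langle u\rangle$ and $J:u$. Since
$eg\in J+\langle u\rangle$, induction gives $c'g\equiv uw \pmod J$ for
some $w\in\kk[x,s]$. Multiplying by $e$ shows that $ew\in J:u$. By
induction again, $c''w\in J:u$. Hence
\[
c_a\,g\equiv c''uw\equiv0 \pmod J. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo}]
By their definition, the $W_\sigma$ are locally closed and each point
lies in exactly one of them. If $a\in W_\sigma$, then
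$c_a=\prod_{i\in\sigma}c_i$ and $c_a(a)\ne0$. By Lemma \ref{lem} and
Proposition \ref{prop}, $b\in\B_{loc,a}(f)$ if and only if $c_ab\in I$.
This is the formula. Finally, (A) computes $I$, (B) makes $\Den$
effective, and the formula takes one ideal quotient and one elimination.
\end{proof}

The theorem is proved. We turn to the complements.

\begin{proof}[Proof of Corollary \ref{cor}]
(i) By Lemma \ref{lem}, $b$ lies in all the local ideals if and only if
$(I:b)\cap\kk[x]$ has no zero in $\kk^n$. By the Nullstellensatz, this
means that $b\in I$.

(ii) This is the argument of \cite{bo}. Suppose that $eb\in I$ with
$e(a)\ne0$. If $\Up_i\cap\kk[x]$ vanishes at $a$, it contains no power
of $e$, so $b\in\Up_i$. Conversely, let $b$ lie in all these components.
Each remaining component contains some $e_i\in\kk[x]$ with
$e_i(a)\ne0$, and then $(\prod e_i)b\in I$. Now apply Lemma \ref{lem}.
\end{proof}

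\begin{proof}[Proof of Proposition \ref{hilb}]
Consider the products $eb$ that lie in $I$, with $e\in\kk[x]$ and
$b\in\kk[s]$. The ideal they generate is generated by finitely many of
them, say $e_1b_1,\ldots,e_rb_r$. If $e_i(a)\ne0$, then
$b_i\in\B_{loc,a}(f)$ by Lemma \ref{lem}. Conversely, if
$b\in\B_{loc,a}(f)$, the lemma gives $eb=\sum g_ie_ib_i$ with $e(a)\ne0$
and $g_i\in\kk[x,s]$. It remains to set $x=a$.
\end{proof}

Lastly, we recall the classical primality test, so that the reader can
see that no decomposition is hidden in it. It uses the following fact
\cite[\S42]{vdw}. If polynomials in one variable can be factored over a
field of characteristic zero, then they can be factored over a simple
transcendental extension, and over a simple algebraic extension with
given minimal polynomial.

\begin{proof}[Proof of {\rm(B)}]
Call the variables $z_1,\ldots,z_{n+p}$ and put
$J_i=J\cap\kk[z_1,\ldots,z_i]$, so that $J_0=0$. Suppose that $J_{i-1}$
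has been found prime. Let $R=\kk[z_1,\ldots,z_{i-1}]/J_{i-1}$, let $K$
be its fraction field, and let $H$ be the image of $J_i$ in $R[z_i]$.
It is enough to test $H$. If $H=0$, it is prime. Otherwise, applying
Euclid's algorithm to generators of $H$ and clearing denominators in
B\'ezout's identity gives $q\in H$ generating $K[z_i]H$. Let $h$ be its
leading coefficient. Since $H\cap R=0$, we have $\deg q\ge1$ and
$h\notin H$.
\begin{itemize}
\item
If $q$ is reducible over $K$, then $rq=uv$ with $0\ne r\in R$ and
$u,v\in R[z_i]$ of degree less than $\deg q$. Thus $uv\in H$ and
$u,v\notin H$.
\item
If $H:h\ne H$, take $u=h$ and $v\in(H:h)\setminus H$.
\item
In the remaining case, let $w\in R[z_i]\cap qK[z_i]$. Division by $q$
gives $h^lw\in qR[z_i]\subset H$ for some $l$, so $w\in H$. Hence
$H=R[z_i]\cap qK[z_i]$, which is prime.
\end{itemize}
When $H$ is prime, the next fraction field is $K(z_i)$ or
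$K[z_i]/\langle q\rangle$. We can factor over it, and we pass to $i+1$.
\end{proof}

\begin{rem*}
In step (1), the proof of Proposition \ref{prop} used only the property
\begin{equation}\tag{$*$}
e\in\kk[x],\ eg\in J \quad\Longrightarrow\quad e\in J \text{ or } g\in J.
\end{equation}
The recursion may therefore stop at any ideal satisfying $(*)$. This
holds if $J\cap\kk[x]$ is maximal. It also holds if $J$ is generated by
a prime ideal $\mathfrak p$ of $\kk[x]$ and an ideal of $\kk[s]$, for
then $\kk[x,s]/J$ is free over $\kk[x]/\mathfrak p$.
\end{rem*}

\section{Examples}

\subsection{Example 1}

Take $f=(x,xy)\in\Q[x,y]^2$, and put $\alpha=s_1+s_2+2$,
$\beta=s_1+s_2+1$ and $\gamma=s_2+1$. Then $Ff^s=x^\alpha y^\gamma$, so
$D[s]\cdot Ff^s$ is spanned over $\Q[x,y,s]$ by the derivatives
\[
\alpha(\alpha-1)\cdots(\alpha-i+1)\,
\gamma(\gamma-1)\cdots(\gamma-j+1)\,x^{2-i}y^{1-j}f^s
\qquad(i,j\ge0).
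\]
Comparing the coefficients of each monomial in $x,y$, we get
$I=\langle x^2,\alpha x,\alpha\beta\rangle\langle y,\gamma\rangle$.
Four applications of step (2) are enough:
\[
\begin{array}{l|c|l|l}
J & u & J:u & J+\langle u\rangle\\ \hline
I & x & \langle x,\alpha\rangle\langle y,\gamma\rangle &
 \langle x,\alpha\beta y,\alpha\beta\gamma\rangle\\
\langle x,\alpha\rangle\langle y,\gamma\rangle & x &
 \langle y,\gamma\rangle^* & \langle x,\alpha y,\alpha\gamma\rangle\\
\langle x,\alpha y,\alpha\gamma\rangle & y &
 \langle x,\alpha\rangle^* & \langle x,y,\alpha\gamma\rangle^*\\
\langle x,\alpha\beta y,\alpha\beta\gamma\rangle & y &
 \langle x,\alpha\beta\rangle^* & \langle x,y,\alpha\beta\gamma\rangle^*
\end{array}
\]
The five starred ideals satisfy $(*)$. The output contains $x$ four
times and $y$ three times, so there are four non-empty strata:
\[
\begin{array}{l|c|l|l}
\text{stratum} & c_a & I:c_a & \B_{loc,a}(f)\\ \hline
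x\ne0,\ y\ne0 & x^4y^3 & \langle1\rangle & \langle1\rangle\\
x\ne0,\ y=0 & x^4 & \langle y,\gamma\rangle & \langle\gamma\rangle\\
x=0,\ y\ne0 & y^3 & \langle x^2,\alpha x,\alpha\beta\rangle &
 \langle\alpha\beta\rangle\\
x=y=0 & 1 & I & \langle\alpha\beta\gamma\rangle
\end{array}
\]
Even the first step is not a decomposition of $I$: the element $xy$ lies
in $I:x$ and in $I+\langle x\rangle$, but not in $I$.

\subsection{Example 2}

This example is purely commutative, and explains why factorization
remains in the algorithm. Let $\kk$ be algebraically closed, let $p=n$,
and let $J$ be generated by the $x_i-s_i$ and the ideal of an algebraic
set $Z\subset\kk^n$. A polynomial $b(s)$ satisfies $eb\in J$ for some
$e\in\kk[x]$ with $e(a)\ne0$ exactly when it vanishes on the irreducible
components of $Z$ through $a$. Hence any stratification algorithm that
treats $I$ as an arbitrary ideal of $\kk[x,s]$ can also decide whether
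$Z$ is irreducible.

\subsection{Validity over an extension field}

Let $\K\supset\kk$ be a field extension. The ideal $I$ is the kernel of
the $\kk$-linear map
\[
\kk[x,s]\longrightarrow \kk[x,1/F,s]f^s\big/D[s]\cdot Ff^s,
\]
so its formation commutes with extension of scalars to $\K$. The same is
true of sums, ideal quotients and eliminations. A run over $\kk$ is
therefore valid at all points of $\K^n$, provided that the ideals at
which it stops still satisfy $(*)$ over $\K$. This is the case in
Example~1.

\end{document}
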